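\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\gS{\mathbb S}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cB{\mathcal B}
\newcommand\cK{\mathcal K}
\newcommand\cU{\mathcal U}
\newcommand\kg{\mathfrak g}
\newcommand\ks{\mathfrak s}
\newcommand\kp{\mathfrak p}
\newcommand\kq{\mathfrak q}
\newcommand\bA{\mathbf A}
\newcommand\Mb{\mathfrak M_{\mathrm b}}
\newcommand\SLt{\widetilde{SL}_2}
\DeclareMathOperator\Dom{Dom}
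\DeclareMathOperator\dist{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Non-formal star-exponentials of Hermitian Lie groups\\ and contracted hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simply connected Hermitian simple Lie group, we classify the homomorphisms into the bounded multipliers of the natural star-product of its Iwasawa subgroup that extend the star-exponential of this subgroup. They form a holomorphic family over a half-plane, together with a discrete sequence when the group is not of tube type. We compute the norm of each of their values and show that the resulting bounds are optimal. The moments of an orbit of Cayley type exponentiate in exactly two ways. For the one-sheeted hyperboloid this corrects a theorem of Bieliavsky, de Goursac, Maeda and Spinnler: the star-exponential exists and has a closed Bessel kernel, but it is not unitary and requires the universal cover of $SL_2(\R)$.
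\end{abstract}

\tableofcontents

\section{Introduction}

A star-product on a symplectic manifold is an associative deformation of the product of functions \cite{BFFLS}. It is called non-formal when the deformation parameter $\theta$ is a number. Such products are known on vector groups \cite{Ri} and on negatively curved K\"ahlerian Lie groups \cite{Bi,BG}, a class that contains the Iwasawa subgroup $\gS=AN$ of every Hermitian simple Lie group.

Given a Hamiltonian group action, one tries to exponentiate its moments inside the deformed algebra. This star-exponential has been constructed for exponential groups \cite{AC}, for holomorphic discrete series \cite{ACG}, for principal series \cite{Ca}, and for $\gS$ with its invariant product \cite{BGGS}. Bieliavsky, de Goursac, Maeda and Spinnler \cite{BGMS} proposed to exponentiate a simple group with the product of its Iwasawa subgroup. The one-sheeted hyperboloid of $SL_2(\R)$ contracts to two copies of $\gS$, which carry Hilbert algebras $\bA_{\pm\theta}$. Their main theorem states that the moments of the hyperboloid exponentiate to a continuous homomorphism from $SL_2(\R)$ into the bounded multipliers $\Mb(\bA_\theta)\oplus\Mb(\bA_{-\theta})$.

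We shall see that this statement is not correct as it stands. In this paper we find the statement that replaces it and prove it in every rank.

\medskip

Let $G$ be a simply connected Hermitian simple Lie group of real rank $r$. Its subgroup $\gS$ has $2^r$ open coadjoint orbits, each with a Hilbert algebra $\bA_\epsilon$. We look for all homomorphisms from $G$ into the invertible elements of $\Mb(\bA_\epsilon)$ that extend the star-exponential of $\gS$, assuming neither unitarity nor continuity. They exist for just two of the orbits. For each of these, they form a family $\cE_\mu$ indexed bijectively by
\begin{equation}\label{eq-Lambda}
\Lambda=\begin{cases}\{\Re\mu>-1\}&\text{if $G$ is of tube type,}\\ \{\Re\mu>-1\}\cup\{-1,-2,-3,\dots\}&\text{otherwise}\end{cases}
\end{equation}
(Theorem \ref{thm-class}). The family is holomorphic on the half-plane, and $\cE_\mu$ is unitary exactly when $\mu$ is real. On the half-plane we obtain the exact formula
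\begin{equation*}
\|\cE_\mu(g)\|=e^{-\iota(g)\Im\mu}\,C(\mu)^{k},\qquad
C(\mu)=\sup_{\xi\in\R}\Big|\frac{\Gamma(\frac{1+\mu}2+i\xi)}{\Gamma(\frac{1+\mu}2-i\xi)}\Big|,
\end{equation*}
where $k\le r$ labels the Bruhat cell of $g$ and $\iota(g)$ is an index of Maslov type (Theorem \ref{thm-norm}). The resulting bound $C(\mu)^{2r}$ for $\|\cE_\mu(g)\|\|\cE_\mu(g)^{-1}\|$ cannot be lowered by any similarity. For $\Re\mu\ge0$ it equals $e^{\pi r|\Im\mu|}$, and no homomorphism into any Banach algebra with the same central character does better (Theorem \ref{thm-opt}).

The hyperboloid and its higher rank analogues, the orbits of Cayley type, lie on the imaginary axis. Their moments have exactly two exponentials $\cE_{\pm\mu}$, and neither factors through a group with finite center (Theorems \ref{thm-hyp} and \ref{thm-cayley}). The adjoint group nevertheless acts by uniformly bounded automorphisms of the star-product.

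\medskip

Several members of the family are known as representations. For real $\mu>-1$ they are the scalar holomorphic series of Vergne--Rossi and Wallach \cite{VR,Wa}. For $\mathfrak{sl}_2(\R)$ the continuation to complex $\mu$ goes back to Sally \cite{Sa}, and the homogeneous Bessel operators that generate it were analysed by Bruneau, Derezi\'nski and Georgescu \cite{BDG}. The modules at negative integers were unitarized by Faraut and Kor\'anyi \cite{FK90}; see \cite{CP,Cal} for these spaces of Dirichlet type. We borrow from Kunze and Stein \cite{KS} the idea of continuing a family that is constant on a large subgroup, and from Howe \cite{Ho} the splitting off of a metaplectic factor. To our knowledge the classification, the bounded continuation for general $G$, the norm formula and its optimality are new.

Section \ref{sec-prod} describes the algebras. Rank one is solved directly in section \ref{sec-direct}, and the general case is reduced to it in section \ref{sec-higher}. Norms are computed in section \ref{sec-norm}. Section \ref{sec-concl} returns to the hyperboloid and to the orbits of Cayley type.

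\section{Star-products for Hermitian groups}\label{sec-prod}

\subsection{The Iwasawa subgroup}

We collect standard notation and facts \cite{VR,FK}. Write $G=K\gS$ with $\gS=AN$, and $\kg_\C=\kp^-\oplus\mathfrak k_\C\oplus\kp^+$. The center $Z$ lies in $K$, and $K/Z$ is compact. The positive restricted roots are $2e_j$, $e_j\pm e_l$ $(j<l)$ and $e_j$, with multiplicities $1$, $d$ and $2b$. Tube type means $b=0$. The long roots give commuting triples
\[
[H_j,E_j]=2E_j,\qquad [H_j,F_j]=-2F_j,\qquad [E_j,F_j]=H_j,
\]
normalized so that $E_j-F_j\in\mathfrak k$ has its eigenvalues on $\kp^+$ in $\{0,i,2i\}$. We put $w_j=\exp\frac\pi2(E_j-F_j)$, and let $\phi:K\to\R$ be the homomorphism with $d\phi(E_j-F_j)=1$ for all $j$.

The space $V=\bigoplus_{j\le l}\kg_{e_j+e_l}$ is a Euclidean Jordan algebra with frame $(E_j)$ and cone $\Omega$. We identify it with its dual by the trace form. Its determinant $\Delta$, and the principal minor $\Delta'$ of size $r-1$, are then also elements of $S(V)\subset\cU(\ks)$. They are semi-invariant under $\gS$, of weights $2(e_1+\dots+e_r)$ and $2(e_1+\dots+e_{r-1})$.

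Let $P=LN_P$ be the parabolic subgroup whose Levi factor $L$ is the centralizer of $\sum H_j$. Then $\Delta$ is semi-invariant under $P$, we have $\Omega=L/(K\cap L)$, and $T=L\cap\gS$ is simply transitive on $\Omega$. Let $L_1$ be the connected subgroup generated by the root spaces $\kg_{e_j-e_l}$, $j\ne l$. The $r$ triples are conjugate under $L_1$. The group $G$ is generated by $\gS$, $L_1$ and $w_r$, and
\begin{equation}\label{eq-bruhat}
G=\bigsqcup_{k=0}^rP\,w_1\cdots w_k\,P .
\end{equation}
Finally, $G_{\rm t}$ is the subgroup of tube type generated by $V$ and the opposite root spaces. It contains $L_1A$ and the $w_j$, and conjugation by $w_1\cdots w_r$ is its Cartan involution.

\subsection{Star-products and star-exponentials}

One has $\gS=\gS_1\cdots\gS_r$, where $\ks_j$ is spanned by $H_j$ and the root spaces of $2e_j$, $e_j$ and $e_j\pm e_l$ $(l>j)$. Thus $\gS_j$ is a Heisenberg group with center $\exp\R E_j$, extended by dilations. Fix $\epsilon\in\{\pm1\}^r$. The group $\gS_j$ acts irreducibly on $\cH_j=L^2(\R_+,dt)\otimes\cF^{(j)}$, where $\cF^{(j)}$ is a Fock space, by
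\[
H_j\mapsto 2t\partial_t+1,\qquad E_j\mapsto i\epsilon_jt,
\]
the other generators acting by $\sqrt t$ times creation and annihilation operators. The subalgebra generated by the roots in the span of $e_{j+1},\dots,e_r$ normalizes $\ks_j$ and commutes with $H_j,E_j$. It acts on $\cF^{(j)}$ through the metaplectic representation. Together these actions define the irreducible unitary representation $U_\epsilon$ of $\gS$ on $\cH=\bigotimes\cH_j$ attached to the open coadjoint orbit $\mathcal O_\epsilon\simeq\gS$ through $\sum\epsilon_jE_j^*$ \cite[\S3]{BGGS}.

Put $\gS'=\gS_1\cdots\gS_{r-1}$ and $\cH'=\bigotimes_{j<r}\cH_j$. Let $G_r$ be the simply connected group whose Lie algebra, isomorphic to $\mathfrak{su}(1,b+1)$, is generated by $\kg_{\pm e_r}$ and $\kg_{\pm2e_r}$. The construction gives an irreducible representation $U'$ of $\gS'$ and a unitary representation $\omega$ of $G_r$, both on $\cH'$, with
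\begin{equation}\label{eq-split}
U_\epsilon|_{\gS'}=U'\otimes1,\qquad U_\epsilon|_{\gS_r}=\omega\otimes U^{(r)},\qquad \omega(g)U'(s)\omega(g)^{-1}=U'(gsg^{-1}).
\end{equation}
Here $U^{(r)}$ is the representation on $\cH_r$. For $r=1$ we have $\cH'=\C$.

For $\theta>0$, the quantization map of Bieliavsky and Gayral \cite{BG,BGGS} is, up to a constant, an $\gS$-equivariant unitary map from $L^2(\mathcal O_\epsilon)$ onto the Hilbert--Schmidt operators on $\cH$. It turns their invariant product $\star_\theta$ into composition. We write $\bA_\epsilon=(L^2(\mathcal O_\epsilon),\star_\theta)$. The algebra $\Mb(\bA_\epsilon)$ of bounded multipliers \cite{dG} is thereby identified isometrically with the algebra of all bounded operators on $\cH$. The star-exponential of $\gS$ defined in \cite{BGGS} becomes $U_\epsilon$.

\begin{definition}
A \emph{star-exponential of $G$} on $\bA_\epsilon$ is a group homomorphism $\cE$ from $G$ into the invertible elements of $\Mb(\bA_\epsilon)$ that coincides with $U_\epsilon$ on $\gS$.
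\end{definition}

Such a map is automatically strongly continuous. Indeed $\kg$ has a basis $X_l=\operatorname{Ad}(g_l)Y_l$ with $Y_l\in\ks$, and
\begin{equation}\label{eq-cont}
\cE\Big(\prod_le^{u_lX_l}\Big)=\prod_l\cE(g_l)\,U_\epsilon(e^{u_lY_l})\,\cE(g_l)^{-1}.
\end{equation}
By Schur's lemma, $\cE(Z)$ consists of scalars.

\begin{lemma}\label{lem-signs}
If $\bA_\epsilon$ carries a star-exponential of $G$, then $\epsilon_1=\dots=\epsilon_r$.
\end{lemma}
\begin{proof}
The spectrum of $-i\,dU_\epsilon(E_1)$ is $\epsilon_1[0,\infty)$. The operator $-i\,dU_\epsilon(E_j)$ is the sum of $\epsilon_jt$ on $\cH_j$ and of a self-adjoint operator on the other factors, so its spectrum is unbounded in the direction $\epsilon_j$. Since $E_1$ and $E_j$ are conjugate, these two operators are similar and have the same spectrum.
\end{proof}

As $U_{-\epsilon}$ is the complex conjugate of $U_\epsilon$, we take $\epsilon=(1,\dots,1)$ from now on and write $U$ for $U_\epsilon$.

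\subsection{Scalar holomorphic series}\label{subsec-hol}

Throughout, the weight $\nu$ is related to the parameter $\mu$ by
\[
\nu=\mu+1+\tfrac12(r-1)d .
\]
Let $\mathcal V(\nu)=S(\kp^+)v^\circ$ be the generalized Verma module with lowest $K$-type $e^{i\nu\phi}$. For $\mu>0$ it is the module of $K$-finite vectors of an irreducible unitary representation $\pi_\mu$. We use the following facts from the Fourier--Laplace realization of \cite{VR} (see also \cite[Ch.~XIII]{FK}).
\begin{itemize}
\item[(H1)] The restriction of $\pi_\mu$ to $\gS$ is equivalent to $U$. We thus regard $\pi_\mu$ as a star-exponential on $\cH$.
\item[(H2)] The space $\cH$ is a direct integral over $x\in\Omega$ of Fock spaces. On the fiber at $x$, the group $N_P$ acts irreducibly and $y\in V$ acts by $e^{i\langle x,y\rangle}$.
\item[(H3)] The vacuum vectors of the fibers form a subspace $\cH_{\rm t}=L^2(\Omega,dx)$, independent of $\mu$, stable under $\pi_\mu(G_{\rm t})$ and irreducible under $\gS\cap G_{\rm t}$. On it $L_1A$ acts by unitarized changes of variables. The lowest weight vector is $v_\mu=\Delta(x)^{\mu/2}e^{-\operatorname{tr}x}\in\cH_{\rm t}$.
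\end{itemize}

\section{Direct computation in rank one}\label{sec-direct}

In this section $r=1$ and the index $j$ is dropped.

\subsection{Hankel transforms of complex order}

For $\Re\mu>-1$ consider
\[
\cJ_\mu f(t)=\int_0^\infty J_\mu(2\sqrt{ts})f(s)\,ds .
\]
In terms of the Mellin transform $\hat f(\xi)=\int f(t)t^{-\frac12+i\xi}dt$, it is the map
\[
\hat f(\xi)\longmapsto m_\mu(\xi)\hat f(-\xi),\qquad m_\mu(\xi)=\frac{\Gamma(\frac{1+\mu}2+i\xi)}{\Gamma(\frac{1+\mu}2-i\xi)} .
\]
Hence $\cJ_\mu^2=1$, and the norm of $\cJ_\mu$ on $L^2(\R_+)$ is $C(\mu)=\sup|m_\mu|$.

\begin{lemma}\label{lem-C}
The function $C$ is locally bounded on $\Re\mu>-1$, and $C(\mu+n)\le C(\mu)$ for $n\ge0$. If $\Re\mu\ge0$, then $C(\mu)=e^{\pi|\Im\mu|/2}$.
\end{lemma}
\begin{proof}
Put $\sigma=\frac12(1+\Re\mu)$ and $\eta=\frac12|\Im\mu|$. Since $|\Gamma(\sigma+iy)|$ is even in $y$,
\[
\log C(\mu)=\sup_{\xi\ge0}\int_{|\xi-\eta|}^{\xi+\eta}h_\sigma(y)\,dy,\qquad h_\sigma(y)=-\partial_y\log|\Gamma(\sigma+iy)|=\sum_{n\ge0}\frac y{(\sigma+n)^2+y^2}.
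\]
For $y>0$, $h_\sigma(y)$ decreases in $\sigma$. Comparison with an integral shows that it is at most $\frac\pi2+\frac1{2\sigma}$ and tends to $\frac\pi2$ as $y\to\infty$. Finally $h_{1/2}(y)=\frac\pi2\tanh\pi y<\frac\pi2$.
\end{proof}

In particular $\mu\mapsto\cJ_\mu$ is holomorphic in operator norm.

\subsection{Construction of the star-exponential}

Let $\SLt$ be the universal cover of $SL_2(\R)$. For real $\mu>-1$, its unitary representation $\tau_\mu$ of lowest weight $1+\mu$ has a classical realization on $L^2(\R_+)$ \cite{Sa,Ko}. It extends $U$ and satisfies
\begin{equation}\label{eq-tau}
\tau_\mu(w)=e^{i\pi(1+\mu)/2}\cJ_\mu,\qquad \tau_\mu(e^{u(E-F)})\psi^\mu_l=e^{iu(1+\mu+2l)}\psi^\mu_l,
\end{equation}
where $\psi_l^\mu=t^{\mu/2}e^{-t}L_l^\mu(2t)$, $l\ge0$, are the Laguerre functions.

The first formula makes sense for $\Re\mu>-1$. Every word in $w^{\pm1}$ and elements of $\gS$ then defines a holomorphic operator function of $\mu$. If the word is trivial in the group, this function equals $1$ for real $\mu$, hence everywhere. We obtain a star-exponential $\tau_\mu$ for all $\Re\mu>-1$, and \eqref{eq-tau} persists. The $\psi_l^\mu$ span the dense subspace $t^{\mu/2}e^{-t}\C[t]$. Averaging over the periodic group $e^{-iu(1+\mu)}\tau_\mu(e^{u(E-F)})$ therefore shows that, up to scalars, they are the only eigenvectors of $E-F$. In particular the $\tau_\mu$ are distinct.

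An element lying over $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with $\gamma\ne0$ can be written $g=e^{\frac\alpha\gamma E}e^{-\log|\gamma|H}w^qe^{\frac\delta\gamma E}$ with $q$ odd. So $\tau_\mu(g)$ has the kernel
\begin{equation}\label{eq-kernel}
\tau_\mu(g)(t,s)=\frac{e^{i\pi q(1+\mu)/2}}{|\gamma|}\;e^{i(\alpha t+\delta s)/\gamma}\,J_\mu\Big(\frac{2\sqrt{ts}}{|\gamma|}\Big).
\end{equation}

\subsection{Uniqueness}

Let $\cB_\mu=-\partial_t\,t\,\partial_t+\mu^2/4t$. We write $\cB_\mu^{\min}$ for its closure on $C_c^\infty(\R_+)$ and $\cB_\mu^{\max}$ for its maximal realization. The count of homogeneous extensions below is in the spirit of \cite{BDG}.

\begin{proposition}\label{prop-sl2}
The star-exponentials of $\SLt$ are exactly the $\tau_\mu$, $\Re\mu>-1$. Moreover $\cB_\mu^{\min}\subset i\,d\tau_\mu(F)\subset\cB_\mu^{\max}$.
\end{proposition}
\begin{proof}
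Let $\tau$ be a star-exponential, and let $-iB$ be the generator of $\tau(e^{uF})$. Then $\tau^\vee(g)=\tau(g^{-1})^*$ is also a star-exponential, with $B^*$ in place of $B$.

The Casimir element $H^2-2H+4EF$ is closable on the smooth vectors of $\tau$, because its adjoint is defined on those of $\tau^\vee$. Its closure commutes with the irreducible unitary representation $U$, so it is a scalar $\mu^2-1$. We choose $\Re\mu\ge0$. For $\tau^\vee$ the scalar is $\bar\mu^2-1$. Inserting $H=2t\partial_t+1$ and $E=it$, we find $Bf=\cB_\mu f$ on smooth vectors, which form a core. Thus $B\subset\cB_\mu^{\max}$. Likewise $B^*\subset\cB_{\bar\mu}^{\max}$, which means $\cB_\mu^{\min}\subset B$. If $\tau=\tau_{\mu'}$, the equation $(t+B)\psi_0^{\mu'}=(1+\mu')\psi_0^{\mu'}$ gives $\mu^2=\mu'^2$. This proves the last assertion.

Take $z$ with $|\Im z|$ so large that it lies in the resolvent set of $B$. Then
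\[
\Dom\cB_\mu^{\max}=\Dom B\oplus\ker(\cB_\mu^{\max}-z).
\]
Up to a scalar, the only solution of $\cB_\mu f=zf$ that is square integrable at infinity is $K_\mu(2\sqrt{-zt})$. It is square integrable at $0$ exactly when $\Re\mu<1$. If $\Re\mu\ge1$, it follows that $B=\cB_\mu^{\max}=i\,d\tau_\mu(F)$.

If $\Re\mu<1$, then $\Dom B$ has codimension one in $\Dom\cB_\mu^{\max}$. The same argument for $B^*$ shows that $\Dom\cB_\mu^{\min}$ has codimension one in $\Dom B$. So $B$ is given by a line in the plane $\Dom\cB_\mu^{\max}/\Dom\cB_\mu^{\min}$. The functions $t^{\pm\mu/2}$ (or $1$ and $\log t$ if $\mu=0$), cut off at infinity, give a basis of this plane, because their Wronskian $t(fg'-f'g)$ does not vanish at $0$. As $[H,F]=-2F$, the line is invariant under dilations. There are two invariant lines if $\mu\neq0$, one if $\mu=0$, and the $\tau_{\pm\mu}$ already account for them. We conclude because $\gS$ and $\exp\R F$ generate the group.
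\end{proof}

\subsection{The groups $SU(1,b+1)$}

Now $\cH=L^2(\R_+)\otimes\cF$, where $\cF=\bigoplus_n\cF_n$ is the Fock space over $\C^b$, graded by degree. For $\mu$ in the set $\Lambda$ of \eqref{eq-Lambda}, put
\[
\mu_n=\mu+n\quad\text{if }\Re\mu>-1,\qquad \mu_n=|\mu+n|\quad\text{if $\mu$ is a negative integer.}
\]

\begin{proposition}\label{prop-su}
Let $\tau$ be a star-exponential of the universal cover of $SU(1,b+1)$. There is a unique $\mu\in\Lambda$ such that $\SLt$ acts by $\bigoplus_n\tau_{\mu_n}\otimes1_{\cF_n}$.
\end{proposition}
\begin{proof}
For $b=0$ this is Proposition \ref{prop-sl2}, so let $b\ge1$. The centralizer $M$ of $A$ in $K$ commutes with $\SLt$ and acts on $\kg_e=\C^b$ through all of $U(b)$. By Schur's lemma, $\tau(m)$ is a scalar multiple of the natural action of $m\in M$ on $\cF$. The $\cF_n$ are irreducible and inequivalent under $U(b)$. Hence $\SLt$ acts by $\bigoplus\tau_{\mu_n}\otimes1$, for some numbers $\mu_n$ with $\Re\mu_n>-1$ that remain to be determined.

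The group $M\exp\R(E-F)$ is compact modulo $Z$, and its isotypic subspaces $\psi_l^{\mu_n}\otimes\cF_n$ are finite dimensional. They therefore consist of smooth vectors, and their algebraic sum
\[
\bigoplus_n t^{\mu_n/2}e^{-t}\C[t]\otimes\cF_n
\]
is stable under $\kg$. In particular it is stable under $\sqrt t\otimes a^*$ and $\sqrt t\otimes a$, for creation and annihilation operators $a^*,a$. So both numbers $1\pm(\mu_{n+1}-\mu_n)$ are even non-negative integers, that is
\begin{equation}\label{eq-step}
\mu_{n+1}-\mu_n=\pm1 .
\end{equation}

Let $X\in(\kg_e)_\C$ act by $\sqrt t\otimes a^*\neq0$. The element $[X,[X,F]]$ lies in $(\mathfrak m\oplus\mathfrak a)_\C$ and has non-zero weight under the center of $\mathfrak m\simeq\mathfrak u(b)$, so it vanishes. On the $n$-th summand this reads
\[
0=t\,\cB_{\mu_n}-2\sqrt t\,\cB_{\mu_{n+1}}\sqrt t+\cB_{\mu_{n+2}}\,t=\tfrac14\big(\mu_n^2-2\mu_{n+1}^2+\mu_{n+2}^2-2\big).
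\]
Define $\mu=(\mu_1-\mu_0)\mu_0$. By \eqref{eq-step} and this recursion, $\mu_n=\pm(\mu+n)$ for every $n$.

If $\mu\in\Z$, the condition $\mu_n>-1$ gives $\mu_n=|\mu+n|$. If $\mu\notin\Z$, then \eqref{eq-step} prevents the sign from changing with $n$. The condition $\Re\mu_n>-1$ for large $n$ makes it $+$, and then $\Re\mu>-1$. Uniqueness follows from $\mu_1^2-\mu_0^2=2\mu+1$.
\end{proof}

\section{Star-exponentials in higher rank}\label{sec-higher}

\subsection{Reduction to rank one}

Let $\cE$ be a star-exponential of $G$ and let $g\in G_r$. By \eqref{eq-split}, the operator $(\omega(g)\otimes1)^{-1}\cE(g)$ commutes with $U'\otimes1$. Hence $\cE(g)=\omega(g)\otimes\tau(g)$, where $\tau$ is a star-exponential of $G_r$. Proposition \ref{prop-su} attaches to it a number $\mu\in\Lambda$, which we call the \emph{parameter} of $\cE$. On the copy of $\SLt$ given by the last triple,
\begin{equation}\label{eq-factor}
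\cE(g)=\omega(g)\otimes\bigoplus_n\tau_{\mu_n}(g)\otimes1_{\cF_n}.
\end{equation}
In particular $\mu$ determines $\cE(w_r)$. The next lemma shows that $\cE|_{L_1}$ is the same for all $\cE$, so that $\mu$ determines $\cE$.

\begin{lemma}\label{lem-P}
Every continuous homomorphism from $K\cap L$ to an abelian Lie group extends to a homomorphism of $P$ that is trivial on $L_1\gS$. For every star-exponential $\cE$ there is a continuous character $\chi:P\to\C^*$, trivial on $L_1\gS$, such that $\cE=\chi\,\pi_1$ on $P$.
\end{lemma}
\begin{proof}
The group $K\cap L_1$ is connected. Its Lie algebra is that of the derivations of $V$, which is semisimple or zero unless $\kg=\mathfrak{sp}(4,\R)$. In that case it is a line on which $w_2^2\in K\cap L$ acts by $-1$. So the homomorphism is trivial on $K\cap L_1$. The first claim follows, since $P/L_1\gS\simeq(K\cap L)/(K\cap L_1)$.

For $l\in L$, the operator $c(l)=\cE(l)\pi_1(l)^{-1}$ commutes with $U(N_P)$. By (H2) it is multiplication by an invertible function $c(l,\cdot)\in L^\infty(\Omega)$, and
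\[
c(ll',x)=c(l,x)\,c(l',l^{-1}x)
\]
almost everywhere. By Mackey's theorem \cite[Prop.~4.2.13 and App.~B]{Zi}, the classes of measurable $\C^*$-valued cocycles over $L/(K\cap L)$ correspond bijectively to the characters of $K\cap L$. Extending the character of $c$ by the first claim, we get $c(l,x)=\chi(l)\beta(x)/\beta(l^{-1}x)$ with $\beta$ measurable. Both $c$ and $\chi$ are trivial on the transitive group $T$, so $\beta$ is constant almost everywhere.
\end{proof}

\subsection{Analytic continuation}

We first check that for $\mu>0$ the parameter $\mu'$ of $\pi_\mu$ is $\mu$. It is real, by unitarity. On $\mathcal V(\nu)$ the smallest eigenvalue of $-i(E_r-F_r)$ is $\nu$. We compare this with \eqref{eq-factor}.

For each $j<r$, the last triple acts on $\ks_j$ as $d$ copies of the two-dimensional module plus a trivial module. Also $-i\,d\omega(E_r)\ge0$, because $-i\,dU(E_r)=\langle x,E_r\rangle$ is positive on $\Omega$. Hence $-i\,d\omega(E_r-F_r)$ is a harmonic oscillator with $(r-1)d$ degrees of freedom, and its smallest eigenvalue is $\frac12(r-1)d$. It follows that $\min_n\mu'_n=\mu>0$, which forces $\mu'=\mu$.

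For $\Re\mu>-1$ we now set $\cE_\mu=\pi_1$ on $\gS\cup L_1$, and
\begin{equation}\label{eq-wr}
\cE_\mu(w_r)=\omega(w_r)\otimes\bigoplus_n e^{i\pi(1+\mu+n)/2}\cJ_{\mu+n}\otimes1_{\cF_n}.
\end{equation}
By Lemma \ref{lem-C}, this operator and its inverse are bounded and holomorphic in $\mu$. Every relation of $G$ between the generators is satisfied for $\mu>0$, hence on the whole half-plane. This defines a star-exponential $\cE_\mu$ with parameter $\mu$. Each $\cE_\mu(g)$ is holomorphic in $\mu$, and by \eqref{eq-cont} its norm is locally bounded in $(\mu,g)$.

\subsection{The discrete parameters}

\begin{proposition}\label{prop-discrete}
If $b\ge1$, every negative integer $-k$ is the parameter of a unitary star-exponential.
\end{proposition}
\begin{proof}
Take $\nu=1-k+\frac12(r-1)d$. The $K$-types of $\mathcal V(\nu)$ are indexed by the partitions $m_1\ge\dots\ge m_r\ge0$. Those with $m_r\ge k$ form an irreducible unitarizable submodule $I$; this is the dual form of \cite[Thms.~5.3 and 5.4]{FK90}. Let $(\pi,\cK)$ be the corresponding unitary representation. Its lowest $K$-type contains $v=(\Delta^+)^kv^\circ$, where $\Delta^+\in S(\kp^+)$ is the determinant of the tube part $\kp^+\cap(\kg_{\rm t})_\C$. Since $b\ge1$, this $K$-type has dimension greater than one. We show that $\pi|_\gS\simeq U$, and then find the parameter.

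\emph{The vector $v$ generates a copy of $U$.} The Cayley transform carries $\Delta^+$ to a multiple of $\Delta$. By its Gauss decomposition, so does $e^{\operatorname{ad}Y}$ for some $Y\in\kp^-$. Now $Y$ is locally nilpotent on $\mathcal V(\nu)$ and kills both $v^\circ$ and $v$. Hence $v=e^Yv$ is a multiple of $\Delta^kv^\circ$.

Let $\kq=\ks_\C\cap(\mathfrak k_\C\oplus\kp^-)$, so that $\ks_\C=\kq\oplus\bar\kq$. Let $\varrho=e_1+\dots+e_r$, extended by zero on $\mathfrak n$. An element $X\in\kq$ acts on $v^\circ$ by $\nu\varrho(X)$, and $[X,\Delta]=2\varrho(X)\Delta$. So $X$ acts on $v$ by $(\nu+2k)\varrho(X)$, exactly as on the lowest weight vector $v_k$ of $\pi_k$. Since $\cU(\ks_\C)=\cU(\bar\kq)\cU(\kq)$, the normalized vectors $v$ and $v_k$ define the same state on $\cU(\ks_\C)$. Being analytic, they define the same positive definite function on $\gS$. The closed span $\cK_0$ of $\pi(\gS)v$ is therefore equivalent to $U$, with $v$ corresponding to a multiple of $v_k$.

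\emph{The space $\cK_0$ is stable under $P$.} Since $\mathcal V(\nu)=\cU(\ks_\C)v^\circ$, we have
\[
\Delta^kI\subset\Delta^k\,\cU(\ks_\C)v^\circ=\cU(\ks_\C)v\subset\cK_0 .
\]
The smooth vectors of $\pi$ are stable under $\exp V$, so they form a core for the normal operator $\Delta^k$. So does $I$, which is dense among them. Thus $(\ker\Delta)^\perp\subset\cK_0$. By (H2), $\Delta$ is injective on $\cK_0$. Hence $\cK_0=(\ker\Delta)^\perp$, which is stable under $P$.

\emph{The space $\cK_0$ is stable under $w_r$.} Let $\cH'\otimes\mathcal N\supset\cK_0$ be the $U'$-isotypic subspace of $\cK$ for $\gS'$. By \eqref{eq-split}, $G_r$ preserves it and acts there by $\omega\otimes\tau$, with $\tau$ unitary. In the representation of $\gS$ on $\cH'$ given by $U'$ and $\omega$, the operator $\Delta'$ is injective, as it is on $\cH$. The quotient $\Delta/\Delta'$ commutes with $\gS'$, so it is a scalar. It has weight $2$ under $H_r$, so it is zero. Since $\Delta-\Delta'E_r\in S(V\cap\ks')$, we deduce that
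\[
\Delta=\Delta'\otimes d\tau(E_r)\quad\text{on }\cH'\otimes\mathcal N .
\]
Therefore $\cK_0=\cH'\otimes(\ker d\tau(E_r))^\perp$. By the Mautner phenomenon \cite{Mo}, $\ker d\tau(E_r)$ is the space of vectors fixed by $\SLt$. So $w_r$ preserves $\cK_0$, and $\cK_0=\cK$ by irreducibility.

Thus $\pi$ is a star-exponential, with some parameter $\mu$. Formula \eqref{eq-factor} for $\pi_k$ shows that $v_k=\varphi\otimes\psi_0^k\otimes1$, where $\varphi$ is a ground state of the oscillator and $1\in\cF_0$. As $v$ is an eigenvector of $E_r-F_r$ for $\pi$, the function $\psi_0^k$ is proportional to some $\psi_l^{\mu_0}$. Hence $\mu_0=k$ and $\mu=\pm k$. The value $\mu=k$ would give $\pi=\pi_k$, whose lowest $K$-type is one-dimensional. So $\mu=-k$.
\end{proof}

We have obtained the following classification.

\begin{theorem}\label{thm-class}
Let $G$ be a simply connected Hermitian simple Lie group. The algebra $\bA_\epsilon$ carries a star-exponential of $G$ if and only if $\epsilon=\pm(1,\dots,1)$. In that case the parameter is a bijection from the set of star-exponentials onto the set $\Lambda$ of \eqref{eq-Lambda}. Every $\cE_\mu$ is strongly continuous, and it is unitary if and only if $\mu$ is real. For $\epsilon=(1,\dots,1)$, the map $\mu\mapsto\cE_\mu(g)$ is holomorphic in norm on $\Re\mu>-1$.
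\end{theorem}
\begin{proof}
Only the criterion for unitarity remains. If $\mu$ is real, the generators $\gS$, $L_1$ and $w_r$ act unitarily. If not, \eqref{eq-wr} shows that $\cE_\mu(w_r)^2$ is $e^{-\pi\Im\mu}$ times a unitary operator.
\end{proof}

\section{Computing norms}\label{sec-norm}

In this section $\Re\mu>-1$.

\subsection{The exact formula}

By Lemma \ref{lem-P}, the restriction of $\phi$ to $K\cap L$ extends to a homomorphism $\phi:P\to\R$ that is trivial on $L_1\gS$.

\begin{theorem}\label{thm-norm}
Write $g=p\,w_1\cdots w_k\,p'$ as in \eqref{eq-bruhat}, and put $\iota(g)=\phi(p)+\phi(p')+k\pi/2$. Then
\[
\|\cE_\mu(g)\|=e^{-\iota(g)\Im\mu}\,C(\mu)^k,\qquad \|\cE_\mu(g)\|\,\|\cE_\mu(g)^{-1}\|=C(\mu)^{2k}.
\]
\end{theorem}
The first formula shows in particular that $\iota(g)$ depends only on $g$.
\begin{proof}
By continuation, $\cE_\mu(z)=e^{i\nu\phi(z)}$ for $z\in Z$. The character of Lemma \ref{lem-P} thus satisfies $|\chi|=e^{-\phi\Im\mu}$ on $ZL_1\gS$, and so on $P$, since the quotient is compact. Hence $e^{\phi(p)\Im\mu}\cE_\mu(p)$ is unitary for $p\in P$.

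Put $R_j=e^{-i\pi\nu/2}\cE_\mu(w_j)$. We must prove that $\|R_1\cdots R_k\|=C(\mu)^k$. The $R_j$ are unitarily conjugate under $L_1$, and $\|R_r\|=C(\mu)$ by \eqref{eq-wr} and Lemma \ref{lem-C}. This gives the upper bound. For $R=R_1\cdots R_r$ we have $\|R\|\le\|R_1\cdots R_k\|\,C(\mu)^{r-k}$. The lower bound for every $k$ will thus follow from
\begin{equation}\label{eq-R}
\big\|R|_{\cH_{\rm t}}\big\|=C(\mu)^r .
\end{equation}

By (H3) and continuation, $\cE_\mu(G_{\rm t})$ preserves $\cH_{\rm t}$, and $Rv_\mu=v_\mu$. Multiplying by a power of $\Delta$, we identify $\cH_{\rm t}$ with the $L^2$-space of the invariant measure of $\Omega$. Then $L_1A$ acts by translations and $v_\mu=\Delta^{\nu/2}e^{-\operatorname{tr}}$. Both $R$ and the unitary operator $\Sigma f(x)=f(x^{-1})$ implement the Cartan involution of $L_1A$. So $\Sigma R$ commutes with $L_1A$. It is therefore a spherical Fourier multiplier on the Riemannian symmetric space $\Omega$, and its norm is the essential supremum of its symbol over $\xi\in\R^r$.

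Gindikin's integral \cite[Thm.~VII.1.1 and Ch.~XIV]{FK}, which converges for $\Re\mu>-1$, gives the spherical transform of $v_\mu$. Up to a constant it is
\[
\prod_{j=1}^r\Gamma\Big(\frac\nu2-\frac{(r-1)d}4+i\xi_j\Big)=\prod_{j=1}^r\Gamma\Big(\frac{1+\mu}2+i\xi_j\Big).
\]
The operator $\Sigma$ changes $\xi$ into $-\xi$. From $\Sigma Rv_\mu=\Sigma v_\mu$ we read off the symbol $\prod_jm_\mu(-\xi_j)$, which proves \eqref{eq-R}.

Finally $w_j^2\in P$ and $\phi(w_j^2)=\pi$. So $g^{-1}$ lies in the same cell as $g$, with $\iota(g^{-1})=-\iota(g)$, and the second formula follows.
\end{proof}

\subsection{Optimality}

For a homomorphism $\rho$ from $G$ into the invertible elements of a unital Banach algebra, put
\[
\dist(\rho)=\sup_{g\in G}\|\rho(g)\|\,\|\rho(g)^{-1}\| .
\]
We have just seen that $\dist(\cE_\mu)=C(\mu)^{2r}$. This number is the exact uniform bound of the action
\begin{equation}\label{eq-aut}
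f\longmapsto\cE_\mu(g)\star_\theta f\star_\theta\cE_\mu(g)^{-1}
\end{equation}
of the adjoint group $G/Z$ by algebra automorphisms of $\bA_\epsilon$. This action extends the left translations of $\gS$.

\begin{theorem}\label{thm-opt}
\begin{itemize}
\item[(i)] For every invertible multiplier $Q$, $\dist(Q\cE_\mu Q^{-1})\ge C(\mu)^{2r}$.
\item[(ii)] Every homomorphism $\rho$ into a unital Banach algebra with $\rho(z)=e^{i\nu\phi(z)}$ on $Z$ satisfies $\dist(\rho)\ge e^{\pi r|\Im\mu|}$. For $\Re\mu\ge0$, equality is attained by $\cE_\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $D=\dist(Q\cE_\mu Q^{-1})$ and $|f|=\|Qf\|$. The element $(w_1\cdots w_r)^2$ is central in $G_{\rm t}$ and $Rv_\mu=v_\mu$, so $R^2=1$ on $\cH_{\rm t}$ by Schur's lemma. For $s\in\gS\cap G_{\rm t}$, the operator $U(s)RU(s)^{-1}$ is thus an involution of $\cH_{\rm t}$, and a scalar multiple of a value of $\cE_\mu$. Its squared norm for $|\cdot|$ is at most $D$, that is
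\[
|U(s)Rf|^2\le D\,|U(s)f|^2\qquad(f\in\cH_{\rm t}).
\]
Apply a right-invariant mean on the solvable group $\gS\cap G_{\rm t}$. The mean of $|U(s)f|^2$ is a bounded, positive definite and invariant Hermitian form, hence a multiple of $\|f\|^2$ by (H3). So $\|Rf\|^2\le D\|f\|^2$, and \eqref{eq-R} concludes.

(ii) The fundamental group of a closed hyperbolic surface of genus $h$ embeds in $PSL_2(\R)$ with Euler number $\pm(2h-2)$ \cite{Mi}. This means that $w^{4h-4}$ and its inverse are products of $h$ commutators in $\SLt$. Under the diagonal homomorphism $\SLt\to G$, the element $w^{4h-4}$ goes to some $z\in Z$ with $\phi(z)=2\pi r(h-1)$. The image under $\rho$ of a commutator has norm at most $\dist(\rho)^2$. Hence
\[
e^{2\pi r(h-1)|\Im\mu|}\le\dist(\rho)^{2h},
\]
and we let $h\to\infty$. The case of equality follows from Lemma \ref{lem-C}.
\end{proof}

\section{Conclusion}\label{sec-concl}

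\subsection{Star-exponential on the contracted hyperboloid}

We use the notation and numbering of the arXiv version of \cite{BGMS}. Let $\kappa,\theta>0$. In the chart $(a,\ell)\in\gS$, the hyperboloid through $E+\kappa F$ has the moments
\[
\lambda_H=\kappa\ell,\qquad\lambda_E=\tfrac\kappa2e^{-2a},\qquad\lambda_F=\tfrac12(1-\kappa\ell^2)e^{2a}.
\]
The natural product of $\bA_\theta$ is the image of the Moyal product under a unitary map $T_{01}$. This map fixes $\lambda_H$ and the functions of $a$, and $T_{01}\lambda_F=\lambda_F+\frac{\theta^2}{4\kappa}e^{2a}$. The moments exponentiated in \cite[\S6.2]{BGMS} are the $T_{01}\lambda_X$.

Represent the Moyal algebra by kernels in two variables, as in \cite[\S3]{BGMS}. Left multiplication by $\lambda_H,\lambda_E,\lambda_F$ acts on the first variable $u$ by
\[
i\theta\partial_u,\qquad\tfrac\kappa2e^{-2u},\qquad\tfrac12e^{2u}\big(1+\tfrac{\theta^2}\kappa(1+\partial_u)^2\big).
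\]
Put $t=\frac\kappa{2\theta}e^{-2u}$, pass unitarily to $L^2(\R_+,dt)$, and multiply by $i/\theta$. The three operators become
\begin{equation}\label{eq-moments}
2t\partial_t+1,\qquad it,\qquad -i\cB_\mu,\qquad\text{with }\mu^2=-\kappa/\theta^2 .
\end{equation}
If one uses in $\bA_\theta$ the uncorrected moments $\lambda_X$, the same holds with $\mu^2=\frac12-\kappa/\theta^2$.

We say that a weakly continuous homomorphism \emph{exponentiates} the moments if its generators extend the operators \eqref{eq-moments} on $C_c^\infty(\R_+)$. This is the defining equation of the star-exponential, imposed only on test functions. The first two operators are essentially skew-adjoint there, so such a homomorphism extends $U$. Proposition \ref{prop-sl2}, the relation $\tau_\mu(w^2)=-e^{i\pi\mu}$ and Theorem \ref{thm-norm} now give the following.

\begin{theorem}\label{thm-hyp}
Exactly two homomorphisms $\SLt\to\Mb(\bA_\theta)$ exponentiate the moments $T_{01}\lambda_X$. They are given by the kernel \eqref{eq-kernel} with $\mu=\pm i\sqrt\kappa/\theta$. The generator $w^2$ of the center acts by $-e^{\mp\pi\sqrt\kappa/\theta}$, so they are not unitary and do not factor through any finite cover of $PSL_2(\R)$. The action \eqref{eq-aut} of $PSL_2(\R)$ on $\bA_\theta$ has the exact bound $e^{\pi\sqrt\kappa/\theta}$.

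For the uncorrected moments, the solutions are the $\tau_\mu$ with $\mu^2=\frac12-\kappa/\theta^2$. They are unitary if and only if $\theta^2\ge2\kappa$, and they factor through $SL_2(\R)$ if and only if $\theta^2=2\kappa$.
\end{theorem}

\begin{remark}
A homomorphism into $\Mb(\bA_\theta)\oplus\Mb(\bA_{-\theta})$ projects to a homomorphism into the first summand. So Proposition 6.4 of \cite{BGMS} cannot hold. The gap is in the intertwiner $W$ of their Theorem 5.2. It keeps only the diagonal blocks of an operator on $L^2(\R)=L^2(\R_+)\oplus L^2(\R_-)$, and is therefore neither injective nor multiplicative.

This can also be checked on their formulas. For $\mu=i\sqrt\kappa/\theta$ and $x>0$, the Mehler--Sonine integral reads
\[
\int_\R|y|^{\mu-1}e^{ix(y+1/y)}dy=\frac\pi{\sin(\pi\mu/2)}\big(J_{-\mu}(2x)-J_\mu(2x)\big).
\]
It shows that at $g=w$ the kernel of \cite[\S6.3]{BGMS} is that of $(\cJ_{-\mu}-\cJ_\mu)/(2\sin\frac{\pi\mu}2)$. Since $m_{\pm\mu}(0)=1$, this operator is not invertible. The unitary principal series needs all four blocks.
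\end{remark}

\subsection{Application to orbits of Cayley type}

Let $G$ be of tube type, so that $\cH=L^2(\Omega,dx)$. The adjoint orbits $G/L$ of the non-zero multiples of $\sum H_j$ are the symmetric spaces of Cayley type. For $r=1$ they are the one-sheeted hyperboloids. Let $\xi_X$ be the conformal vector field on $V$ of $X\in\kg$, and put
\[
\mathcal P_\nu(X)=-\xi_X-\frac{r\nu}{2\dim V}\operatorname{div}\xi_X .
\]
For $\mu\in i\R^*$ these are the generators of the unitary degenerate principal series. They are, up to the factor $i/\theta$, the Weyl quantizations of the moments of such an orbit in its chart $T^*V$ (compare \cite{Ca,BP}). As in \cite[\S5]{BGMS}, we carry them to $\cH$ by a Fourier transform,
\[
\mathcal L_\mu f(z)=\int_\Omega e^{-i\langle z,x\rangle}\Delta(x)^{\mu/2}f(x)\,dx,\qquad \mathcal P_\nu(X)\mathcal L_\mu=\mathcal L_\mu D_\mu(X).
\]
For every $\mu\in\C$ this defines a representation $D_\mu$ of $\kg$ on $C_c^\infty(\Omega)$ by differential operators, polynomial in $\mu$. For $r=1$ they are the three operators \eqref{eq-moments}.

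\begin{theorem}\label{thm-cayley}
Let $\mu\in i\R^*$ and $\epsilon=(1,\dots,1)$. Exactly two weakly continuous homomorphisms $G\to\Mb(\bA_\epsilon)$ have generators that extend $D_\mu$, namely $\cE_{\pm\mu}$. Neither is unitary or factors through a group with finite center. On the $k$-th Bruhat cell they satisfy $\|\cE_{\pm\mu}(g)\|\,\|\cE_{\pm\mu}(g)^{-1}\|=e^{\pi k|\mu|}$.
\end{theorem}
\begin{proof}
We first let $\mu$ vary in the half-plane. For $\mu>0$, the map $\mathcal L_\mu$ intertwines $\pi_\mu$ with its realization in holomorphic functions on $V-i\Omega$, where $\kg$ acts by $\mathcal P_\nu$ \cite[Ch.~XIII]{FK}. Evaluating at the points of this tube, we get
\[
\cE_\mu(e^{uX})f-f=\int_0^u\cE_\mu(e^{sX})D_\mu(X)f\,ds\qquad(f\in C_c^\infty(\Omega)).
\]
Both sides are holomorphic in $\mu$. So the generators of $\cE_\mu$ extend $D_\mu$ whenever $\Re\mu>-1$.

Let $\mu,\mu'$ lie in the half-plane. Then $D_\mu$ and $D_{\mu'}$ agree on $\ks$ and $\mathfrak l_1$, because $\cE_\mu$ and $\cE_{\mu'}$ agree on $\gS$ and $L_1$. Let $h$ be the tensor product of a smooth vector of $\omega$ and an element of $C_c^\infty(\R_+)$. By \eqref{eq-factor} and Proposition \ref{prop-sl2},
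\[
\big\langle (D_\mu(F_r)-D_{\mu'}(F_r))f,h\big\rangle=-\tfrac i4(\mu^2-\mu'^2)\langle f,t^{-1}h\rangle .
\]
The vectors $h$ form a total set that is stable under $t^{\pm1}$, and $\ks$, $\mathfrak l_1$, $F_r$ generate $\kg$. Hence $D_\mu=D_{\mu'}$ if and only if $\mu'=\pm\mu$.

Finally, $C_c^\infty(\Omega)$ is stable under $U$, so it is a core for the generators of $U$. A homomorphism whose generators extend $D_\mu$ is therefore a star-exponential. The statement now follows from Theorems \ref{thm-class} and \ref{thm-norm}, together with $|\cE_\mu(z)|=e^{-\phi(z)\Im\mu}$ for $z\in Z$.
\end{proof}

\end{document}
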